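\documentclass[a4paper,10pt]{article}
\usepackage[margin=20mm,nohead]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{defn}{Definition}
\newtheorem{cl}{Claim}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\slack}{\operatorname{slack}}
\newcommand{\karb}{$k$-union-arborescence}
\newcommand{\krarb}{$k$-union-$r$-arborescence}
\newenvironment{algo}[1]
 {\par\medskip\noindent\sffamily Algorithm #1
  \begin{enumerate}\setlength{\itemsep}{0pt}}
 {\end{enumerate}}

\title{The complexity of blocking optimal unions of arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract:} A \textbf{\karb} of a digraph is a union of $k$
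arc-disjoint spanning arborescences. Given arc costs $c$ and nonnegative arc
weights $w$, we look for a lightest arc set that meets every cheapest \karb.
Bern\'ath and Pap conjectured that this takes polynomial time even if $k$ is
part of the input, and proved it when both $c$ and $w$ are uniform. Bern\'ath
and Kir\'aly handled arbitrary $c$ for uniform $w$ and fixed $k$. We give a
polynomial algorithm for uniform $w$, arbitrary $c$ and arbitrary $k$, which
answers the question they left open. When $w$ is arbitrary too, we give an
algorithm with running time $m^{O(k)}$ times a polynomial, where $m$ is the
number of arcs. Both results are best possible in the following sense: weights
1 and 2 already make the problem NP-hard, and under the Exponential Time
Hypothesis the exponent cannot be reduced to $o(k)$. The algorithms use a
decomposition of the dual certificates of matroid intersection to reduce the
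problem to minimum cut computations.
\end{quote}

\begin{quote}
{\bf Keywords: arborescences, covering, matroid intersection, polynomial algorithm}
\end{quote}

\section{Introduction}

Let $D=(V,A)$ be a digraph, possibly with parallel arcs. An
\textbf{$r$-arborescence} is a spanning tree of $D$ whose arcs all point away
from the node $r$, its \textbf{root}. Following \cite{BPunions}, we call the
union of $k$ arc-disjoint arborescences a \textbf{\karb}, and a
\textbf{\krarb} if all $k$ roots are equal to $r$. A cheapest one of either
kind can be found by weighted matroid intersection
\cite[Chapter 53]{Schrijver}. The next two problems ask how much has to be
deleted from $D$ so that no cheapest one survives.

\begin{prob}[\textbf{Blocking optimal \karb s}]\label{prob:1}
The input is a digraph $D=(V,A)$, an integer $k\ge1$, costs $c:A\to\Qset$ and
weights $w:A\to\Qset_+$. Find $H\subseteq A$ of minimum weight that has an arc
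in common with each \karb\ of minimum cost.
\end{prob}

\begin{prob}[\textbf{Blocking optimal \krarb s}]\label{prob:2}
The input is as above, together with a node $r$. Find $H\subseteq A$ of
minimum weight that has an arc in common with each \krarb\ of minimum cost.
\end{prob}

Bern\'ath and Pap solved both problems for $k=1$ in \cite{BPoptimal}. In
\cite{BPunions} they conjectured that a polynomial algorithm exists for
unrestricted $k$, and they gave one for the case when $c$ and $w$ are both
uniform. For uniform $c$ and general $w$ they solved Problem \ref{prob:1} in
time $m^{O(k^2)}$ and Problem \ref{prob:2} in time $m^{O(k)}$, where $m=|A|$.
Bern\'ath and Kir\'aly \cite{BK} then treated general $c$ and uniform $w$.
Their algorithm is polynomial for fixed $k$, and they asked whether there is a
polynomial algorithm, or at least a fixed-parameter one, when $k$ is part of
the input. To our knowledge this question has remained open, and no polynomial
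algorithm was known for general $c$ and $w$ even when $k=2$.

This paper determines the complexity of both problems. Our main result is that
for $w\equiv1$ they can be solved in polynomial time for all $c$ and $k$
(Theorem \ref{thm:card}). Our second result is that for all $c$ and $w$ they
can be solved in time $m^{O(k)}$ times a polynomial of the input size
(Theorem \ref{thm:weight}). These are matched by lower bounds that hold for
uniform $c$ (Theorem \ref{thm:hard}): the problems are NP-hard and W[1]-hard
with weights in $\{1,2\}$, and the Exponential Time Hypothesis (ETH) rules out
an exponent of $o(k)$ for general weights. So the conjecture of
\cite{BPunions} is true in the cardinality case and, unless P${}={}$NP, false
in the weighted case.

Both algorithms first find an arborescence, or a union of arborescences, that
has a small intersection with an optimal solution. This strategy comes from
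Karger's minimum cut algorithm \cite{Karger}. It has been used for rooted cuts
of digraphs in \cite{Cen} and for cuts of a single matroid in \cite{CXZ}. To
make it work here we prove a decomposition theorem (Theorem \ref{thm:peel})
and show that a pair of matroids can then be handled by a minimum cut
computation (Claim \ref{cl:cut}). The lower bounds are adaptations of known
reductions for flow interdiction \cite{Wood,DFGS}.

Section \ref{sec:not} fixes the notation. In Section \ref{sec:versions} we
replace the costs by a laminar family. Section \ref{sec:gen} contains the
tools shared by the two algorithms. The cardinality case is solved in Section
\ref{sec:card}, and the weighted case, including the lower bounds, in Section
\ref{sec:weight}.

\section{Notation}\label{sec:not}

We write $n=|V|$ and $m=|A|$, counting parallel arcs separately, and we assume
that $n\ge2$ and that there are no loops. For $F\subseteq A$ and
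$X\subseteq V$, the set of arcs of $F$ with both ends in $X$ is $F[X]$, and
the number of arcs of $F$ entering $X$ is $\varrho_F(X)$. For a vector $x$ on
$A$ we put $x(F)=\sum_{a\in F}x(a)$. A \textbf{blocking set} is an arc set
that meets every member of the family under consideration. If $D$ has no
\karb\ (no \krarb\ in Problem \ref{prob:2}), then the empty set is the answer.
Our algorithms therefore assume that it has one, and so $k(n-1)\le m$.

Let $\cL$ be a laminar family on $V$ that contains $V$ and all singletons, and
let $\cL^*$ consist of its members that are not singletons. The
\textbf{children} of $W\in\cL^*$ are the maximal members of $\cL$ properly
contained in $W$. They partition $W$, and if $\nu(W)$ denotes their number, then
\begin{equation}\label{eq:children}
\sum_{W'\in\cL^*,\ W'\subseteq W}(\nu(W')-1)=|W|-1\qquad\text{for every }W\in\cL.
\end{equation}
The \textbf{level} of an arc is the smallest member of $\cL$ containing both
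of its ends. For $W\in\cL^*$, let $G_W$ be the undirected graph whose nodes
are the children of $W$ and whose edges are the arcs of level $W$.

For a matroid $N$, the independent sets of the matroid $kN$ are the unions of
$k$ independent sets of $N$. The standard results on matroid union and
intersection that we use can be found in \cite[Chapters 41, 42 and 46]{Schrijver}.

\section{Reduction to a version without costs}\label{sec:versions}

We need two known theorems.

\begin{thm}[Edmonds \cite{Edmonds73}]\label{thm:edmonds}
An arc set $F$ contains $k$ arc-disjoint $r$-arborescences if and only if
$\varrho_F(X)\ge k$ whenever $\emptyset\ne X\subseteq V-r$. If it does, they
can be found in polynomial time (see \cite[Chapter 53]{Schrijver}).
\end{thm}

\begin{thm}[see Bern\'ath and Kir\'aly {\cite[Section 2]{BK}}]\label{thm:dual}
For an instance of Problem \ref{prob:2} with $c\ge0$, one can compute in
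polynomial time a laminar family $\cL$ on $V-r$ and disjoint sets
$A_0,A_1\subseteq A$ such that a \krarb\ $F$ has minimum cost if and only if
$A_1\subseteq F\subseteq A-A_0$ and $\varrho_F(W)=k$ for all $W\in\cL$.
\end{thm}

For $W\subseteq V-r$, the equation $\varrho_F(W)=k$ is the same as
$|F[W]|=k(|W|-1)$. The latter holds automatically for $V$ and for singletons,
so we may add these sets to $\cL$. We call a \krarb\ $F$ \textbf{tight} if
$|F[W]|=k(|W|-1)$ for all $W\in\cL$. The case $k=1$ of this definition gives
the \textbf{tight arborescences}.

\begin{prob}[\textbf{Blocking tight \krarb s}]\label{prob:3}
The input is a digraph $D=(V,A)$, a node $r$ entered by no arc, an integer
$k\ge1$, weights $w:A\to\Qset_+$, and a laminar family $\cL$ consisting of $V$,
all singletons and some subsets of $V-r$. At least one tight \krarb\ is assumed
to exist. Find $H\subseteq A$ of minimum weight that meets all of them.
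\end{prob}

\begin{cl}\label{cl:tight}
A set $F\subseteq A$ is a tight \krarb\ if and only if
\begin{enumerate}[(i)]
\item $\varrho_F(v)=k$ for every $v\in V-r$, and
\item for every $W\in\cL^*$, the arcs of $F$ of level $W$ form $k$ disjoint
spanning trees of $G_W$.
\end{enumerate}
In this case, in any decomposition of $F$ into $k$ $r$-arborescences, all of
them are tight.
\end{cl}

\begin{proof}
Let $F$ be tight and decomposed into $r$-arborescences. Each of them has at
most $|W|-1$ arcs inside $W\in\cL$, hence exactly that many. So each is tight,
induces a spanning tree on every member of $\cL$, and yields a spanning tree
of every $G_W$. This gives (ii), and (i) is clear.

Conversely, combining the trees in (ii) splits $F$ into $k$ spanning trees of
$V$, each of which induces a spanning tree on every member of $\cL$. Thus
$|F[X]|\le k(|X|-1)$ for all non-empty $X$, with equality for $X\in\cL$. By
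(i), $\varrho_F(X)=k|X|-|F[X]|\ge k$ for $\emptyset\ne X\subseteq V-r$. As
$|F|=k(n-1)$, Theorem \ref{thm:edmonds} shows that $F$ is a \krarb.
\end{proof}

\begin{thm}\label{thm:reduction}
Problems \ref{prob:1} and \ref{prob:2} reduce in polynomial time to Problem
\ref{prob:3}. The reduction keeps $k$, creates $m^{O(1)}$ arcs, and turns unit
weights into unit weights.
\end{thm}

\begin{proof}
All \karb s have the same size, so we may assume $c\ge0$. Problem \ref{prob:1}
is reduced to Problem \ref{prob:2} as in \cite{BPunions,BK}. Add a root $r$
with $m+k$ parallel arcs to each old node, and give these arcs cost $c(A)+1$
and weight $\max\{1,\max_a w(a)\}$. The optimal \krarb s are the optimal
\karb s of $D$, each extended by $k$ new arcs leading to its roots. Hence
every blocking set of $D$, for example $A$, is blocking in the new instance.
An optimal blocking set $H$ of the new instance therefore contains at most $m$
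new arcs. It leaves at least $k$ arcs from $r$ to each node, so $H\cap A$ is
blocking in $D$.

Given an instance of Problem \ref{prob:2}, delete the arcs entering $r$, apply
Theorem \ref{thm:dual}, delete $A_0$, and add $V$ and the singletons to $\cL$.
It remains to enforce $A_1\subseteq F$. Replace each $a=uv\in A_1$ by a new
node $z_a$, the arcs $uz_a$ and $z_av$, and $k-1$ copies of $vz_a$, all of
weight $w(a)$. Let $S_v$ consist of $v$ and the nodes $z_a$ for which $a$ has
head $v$. Replace each $W\in\cL$ by $\bigcup_{v\in W}S_v$, and add all
singletons again.

If $S_v\ne\{v\}$, then $G_{S_v}$ is a star in which every edge has
multiplicity $k$, so condition (ii) of Claim \ref{cl:tight} forces all arcs
inside $S_v$. Condition (i) at $z_a$ forces $uz_a$. The other conditions are
the old ones, with $z_av$ in the role of $a$ in (i) and $uz_a$ in its role in
(ii). So the tight \krarb s of the new digraph arise from the optimal \krarb s
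of the old one by replacing each $a\in A_1$ with its $k+1$ new arcs. Each of
these arcs is a blocking set of weight $w(a)$ by itself, just as $a$ was.
Hence the two instances are equivalent.
\end{proof}

From here until Section \ref{sec:hard} we work with an instance of Problem
\ref{prob:3}.

\section{General observations on blocking sets}\label{sec:gen}

\subsection{A description by matroids}

Let $N_1$ be the direct sum of the graphic matroids of the graphs $G_W$,
$W\in\cL^*$. Let $N_2$ be the partition matroid on $A$ in which a set is
independent if its arcs have distinct heads. Their rank functions are denoted
by $\rk_1$ and $\rk_2$. (For $k=1$, a reduction to a graphic and a partition
matroid appears in \cite{BPoptimal}.) By Claim \ref{cl:tight} and
\eqref{eq:children}, both matroids have rank $n-1$, their common bases are the
tight arborescences, and the common bases of $M_1=kN_1$ and $M_2=kN_2$ are the
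tight \krarb s.

\begin{defn}
For $T\subseteq A$, let $n-1-\beta(T)$ be the largest size of a common
independent set of $N_1$ and $N_2$ contained in $A-T$.
\end{defn}

Every tight arborescence has at least $\beta(T)$ arcs in $T$, and
$\beta(T)\ge1$ holds exactly when $T$ meets every tight arborescence. The
matroid intersection theorem gives
\begin{equation}\label{eq:beta}
\beta(T)=\max\{n-1-\rk_1(U_1)-\rk_2(U_2):\ U_1\cup U_2\supseteq A-T\},
\end{equation}
and the maximum is attained by a partition of $A-T$. Let $P$ be the convex
hull of the incidence vectors of the tight \krarb s.

\begin{cl}\label{cl:feas}
For $u:A\to[0,1]$, there is an $x\in P$ with $x\le u$ if and only if
$u(T)\ge k\beta(T)$ for all $T\subseteq A$. In particular, $H$ is a blocking
set if and only if $|T-H|<k\beta(T)$ for some $T\subseteq A$.
\end{cl}

\begin{proof}
By the matroid union theorem, the independent set polytope of $M_i$ is given
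by $0\le x\le1$ and $x(U)\le k\rk_i(U)$ for $U\subseteq A$. By Edmonds'
intersection theorems \cite{Edmonds70}, $P$ consists of the common points of
these two polytopes with $x(A)=k(n-1)$, and the maximum of $x(A)$ over the
common points with $x\le u$ equals
\[
\min\{u(T)+k\rk_1(U_1)+k\rk_2(U_2):\ T,U_1,U_2\text{ partition }A\}.
\]
By \eqref{eq:beta} this is $k(n-1)+\min_T(u(T)-k\beta(T))$, which proves the
first statement. For the second, let $u$ be the incidence vector of $A-H$.
\end{proof}

\subsection{Decomposing an arc set}

We now describe the pairs $U_1,U_2$ of \eqref{eq:beta} in terms of the digraph.

\begin{defn}
A \textbf{scheme} $\sigma$ consists of a set $Y\subseteq V$ and, for each
$W\in\cL^*$, a partition $\cP_W$ of $W$ whose classes are unions of children
of $W$. An arc of level $W$ is \textbf{cut} by $\sigma$ if its head is in $Y$
and its ends are in different classes of $\cP_W$. The set of cut arcs is
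$C(\sigma)$. For $X\subseteq V$ let
\[
b_\sigma(X)=\sum_{W\in\cL^*,\ W\subseteq X}(|\cP_W|-1)\;-\;|X-Y|.
\]
\end{defn}

Directly from the definition, for $W\in\cL^*$ and $X\in\cP_W$ we have
\begin{equation}\label{eq:rec}
b_\sigma(W)+1=\sum_{X'\in\cP_W}(b_\sigma(X')+1),\qquad
b_\sigma(X)=\sum\{b_\sigma(W'):\ W'\subseteq X\text{ is a child of }W\}.
\end{equation}

\begin{cl}\label{cl:scheme}
$\beta(T)=\max\{b_\sigma(V):\ C(\sigma)\subseteq T\}$ for every $T\subseteq A$.
\end{cl}

\begin{proof}
Suppose $C(\sigma)\subseteq T$. Let $U_1$ be the set of arcs whose ends lie in
the same class of the partition of their level, and $U_2$ the set of arcs with
head outside $Y$. These two sets cover $A-T$. By \eqref{eq:children},
\[
\rk_1(U_1)\le\sum_{W\in\cL^*}(\nu(W)-|\cP_W|)=n-1-\sum_{W\in\cL^*}(|\cP_W|-1),
\qquad \rk_2(U_2)\le|V-Y|,
\]
so $\beta(T)\ge b_\sigma(V)$. Conversely, take $U_1,U_2$ attaining the maximum
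in \eqref{eq:beta}. Define $\cP_W$ by the connected components that $U_1$
forms in $G_W$, and let $V-Y$ be the set of heads of the arcs in $U_2$. Then
$C(\sigma)\subseteq T$, and both rank estimates hold with equality.
\end{proof}

We use two operations that turn a scheme $\sigma$ into a new scheme $\sigma'$.

To \textbf{restrict} $\sigma$ to $W\in\cL^*$, add $V-W$ to $Y$ and put
$\cP_{W'}=\{W'\}$ for every $W'\in\cL^*$ not contained in $W$. Then
$C(\sigma')=C(\sigma)[W]$ and $b_{\sigma'}(V)=b_\sigma(W)$, and the values
$b_\sigma(X)$ with $X\subseteq W$ do not change.

To \textbf{drop} a class $X\in\cP_W$, let $W_1,\dots,W_p$ be the children of
$W$ in $X$. Remove the nodes of $X$ from $Y$ and replace $X$ in $\cP_W$ by
$W_1,\dots,W_p$. For every $W'\in\cL^*$ contained in some $W_i$, let
$\cP_{W'}$ be the partition of $W'$ into its children. An arc with head in $X$
is then no longer cut, and the status of every other arc is unchanged. The
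size of $\cP_W$ grows by $p-1$, and $b_{\sigma'}(W_i)=-1$ by
\eqref{eq:children}. With \eqref{eq:rec} we obtain
\begin{equation}\label{eq:drop}
b_{\sigma'}(V)=b_\sigma(V)-(b_\sigma(X)+1).
\end{equation}
The other classes of $\cP_W$ keep their values.

The next theorem is behind both algorithms. The choice of a minimal family of
classes in its proof is modelled on the choice of a smallest violating
subpartition in \cite{BPunions}.

\begin{thm}\label{thm:peel}
Let $T,K\subseteq A$ and let $\ell$ be a positive integer with
$|T\cap K|<\ell\beta(T)$. Then for some $h\ge2$ there are pairwise disjoint
sets $T_1,\dots,T_h\subseteq T$ and positive integers $b_1,\dots,b_h$ such that
\begin{enumerate}[(a)]
\item $\beta(T-T_i)\ge\beta(T)-b_i$ for every $i$,
\item $\beta(T_1\cup\dots\cup T_h)\ge b_1+\dots+b_h-1$,
\item $\ell<\sum_{i=1}^h(\ell b_i-|T_i\cap K|)\le2\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
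By Claim \ref{cl:scheme} there is a scheme $\sigma$ with
$C=C(\sigma)\subseteq T$ and $b_\sigma(V)=\beta(T)$. Let $W$ be an
inclusionwise minimal member of $\cL$ with
\[
|C[W]\cap K|<\ell\, b_\sigma(W).
\]
It exists because $V$ satisfies this inequality, and it is not a singleton
because $b_\sigma(\{v\})\le0$. For $X\in\cP_W$, let $T_X$ be the set of arcs
of $C[W]$ with head in $X$, and put
\[
b_X=b_\sigma(X)+1,\qquad d_X=\ell b_X-|T_X\cap K|.
\]
The sets $T_X$ partition $C[W]$, so \eqref{eq:rec} gives
$\sum_{X\in\cP_W}d_X>\ell$. On the other hand, $T_X$ contains $C[W']$ for each
child $W'\subseteq X$ of $W$. The minimality of $W$ and \eqref{eq:rec} give
$|T_X\cap K|\ge\ell\,b_\sigma(X)$, that is, $d_X\le\ell$.

Choose an inclusionwise minimal family $\{X_1,\dots,X_h\}\subseteq\cP_W$ with
$\sum_i d_{X_i}>\ell$, and set $T_i=T_{X_i}$ and $b_i=b_{X_i}$. Each $d_{X_i}$
is positive by minimality, hence so is $b_i$. Since each $d_{X_i}$ is at most
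$\ell$, we have $h\ge2$, and by minimality the sum is at most $2\ell$. This
proves (c).

Dropping $X_i$ from $\sigma$ gives a scheme whose cut arcs lie in $T-T_i$, so
(a) follows from \eqref{eq:drop} and Claim \ref{cl:scheme}. For (b), restrict
$\sigma$ to $W$ and then drop, one by one, the original classes of $\cP_W$
other than $X_1,\dots,X_h$. The resulting scheme $\sigma'$ cuts exactly the
arcs of $T_1\cup\dots\cup T_h$, and $b_{\sigma'}(V)=\sum_ib_i-1$ by
\eqref{eq:rec} and \eqref{eq:drop}.
\end{proof}

\subsection{A minimum cut subroutine}

The following problem concerns two arbitrary matroids. We shall apply it to
$N_1,N_2$ in Section \ref{sec:card} and to $M_1,M_2$ in Section
\ref{sec:weight}.

\begin{prob}\label{prob:span}
The input consists of two matroids on $A$, given by independence oracles, an
independent set $I_i$ of the $i$th matroid for $i=1,2$, weights
$w:A\to\Qset_+$ and a number $\lambda\in\Qset_+$. With $\spn_i$ denoting
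closure in the $i$th matroid, find disjoint sets $J_1\subseteq I_1$ and
$J_2\subseteq I_2$ minimizing
\[
\Phi(J_1,J_2)=w\bigl(A-\spn_1(J_1)-\spn_2(J_2)\bigr)+\lambda(|J_1|+|J_2|).
\]
\end{prob}

\begin{cl}\label{cl:cut}
Problem \ref{prob:span} reduces in polynomial time to one minimum $s$-$t$ cut
computation in a digraph with $O(m)$ nodes.
\end{cl}

\begin{proof}
For $a\in\spn_i(I_i)$, let $Q_i(a)$ be the unique minimal subset of $I_i$
spanning $a$. It is $\{a\}$ if $a\in I_i$, and otherwise it is the fundamental
circuit of $a$ with $a$ removed. A set $J\subseteq I_i$ spans $a$ if and only
if $a\in\spn_i(I_i)$ and $Q_i(a)\subseteq J$.

Take nodes $s$ and $t$, a node $p_f$ for $f\in I_1$, a node $q_f$ for
$f\in I_2$, and nodes $a',a''$ for $a\in A$. The arcs of finite capacity are
$p_ft$ and $sq_f$, of capacity $\lambda$, and $a''a'$, of capacity $w(a)$. The
arcs of infinite capacity are
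\begin{itemize}\setlength{\itemsep}{0pt}
\item $p_fq_f$ for $f\in I_1\cap I_2$,
\item $a'p_f$ for $f\in Q_1(a)$ if $a\in\spn_1(I_1)$, and $a't$ otherwise,
\item $q_fa''$ for $f\in Q_2(a)$ if $a\in\spn_2(I_2)$, and $sa''$ otherwise.
\end{itemize}
To a node set $Z$ with $s\in Z$ and $t\notin Z$, assign
$J_1=\{f:p_f\in Z\}$ and $J_2=\{f:q_f\notin Z\}$. No infinite arc leaves $Z$
if and only if $J_1\cap J_2=\emptyset$, every $a$ with $a'\in Z$ lies in
$\spn_1(J_1)$, and every $a$ with $a''\notin Z$ lies in $\spn_2(J_2)$.

Fix disjoint $J_1,J_2$. It is best to put $a'$ inside $Z$ and $a''$ outside
$Z$ whenever this is allowed. Then $a''a'$ leaves $Z$ exactly when $a$ is in
neither span, and the total capacity leaving $Z$ is $\Phi(J_1,J_2)$.
\end{proof}

\section{The cardinality case}\label{sec:card}

Throughout this section $w\equiv1$. Put $\slack(T)=|T|-k\beta(T)$. This is
nonnegative by Claim \ref{cl:feas}, because $P$ is non-empty. If
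$\beta(T)\ge1$, then $\slack(T)+1\le|T|$, and by the same claim any
$\slack(T)+1$ arcs of $T$ form a blocking set. Conversely, for a blocking set
$H$ there is a $T$ with $|T-H|<k\beta(T)$, which implies $\beta(T)\ge1$ and
$|H|\ge\slack(T)+1$. So it suffices to solve the following problem.

\begin{prob}\label{prob:slack}
Among the sets $T\subseteq A$ with $\beta(T)\ge1$, find one minimizing
$\slack(T)$.
\end{prob}

\subsection{Two kinds of optimal solutions}

Bern\'ath and Kir\'aly \cite{BK} found a special structure in the case when a
minimum blocking set has at least $k$ arcs. The next claim makes the same case
distinction.

\begin{cl}\label{cl:two}
Problem \ref{prob:slack} has an optimal solution $T$ with $\beta(T)=1$ or
$\slack(T)\le k-2$.
\end{cl}

\begin{proof}
Let $T$ be an inclusionwise minimal optimal solution and suppose
$\beta(T)\ge2$. Apply Theorem \ref{thm:peel} with $K=\emptyset$ and $\ell=1$.
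By (c), $h=2$ and $b_1=b_2=1$. By (a), $\beta(T-T_i)\ge\beta(T)-1\ge1$, and so
$\slack(T-T_i)\le\slack(T)+k-|T_i|$. The choice of $T$ forces $|T_i|\le k-1$
for $i=1,2$. By (b), $\beta(T_1\cup T_2)\ge1$, and hence
$\slack(T)\le\slack(T_1\cup T_2)\le2(k-1)-k=k-2$.
\end{proof}

Solutions of the first kind are found by blocking single arborescences. For
the second kind, the point is that the slack is less than the number of
arborescences in a tight \krarb, so one of them contributes nothing to it.

\subsection{The algorithm}

\begin{algo}{\textsc{Cardinality-Blocking}}
\item[] INPUT: An instance of Problem \ref{prob:3} with $w\equiv1$.
\item[] OUTPUT: A blocking set of minimum size.
\item\label{st:one} Find a smallest set $T_0$ that meets every tight
arborescence, and make it a candidate.
\item\label{st:dec} Find a tight \krarb\ and decompose it into
$r$-arborescences $B_1,\dots,B_k$.
\item\label{st:cut} For every $j$ and every $e\in B_j$, solve Problem
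\ref{prob:span} for $N_1,N_2$ with $I_1=I_2=B_j-e$, $w\equiv1$ and
$\lambda=k$. If the solution is $(J_1,J_2)$, make
$A-\spn_1(J_1)-\spn_2(J_2)$ a candidate.
\item Choose a candidate $T$ of minimum slack and output any $\slack(T)+1$ of
its arcs.
\end{algo}

\begin{thm}\label{thm:card}
Algorithm \textsc{Cardinality-Blocking} is correct. Problems \ref{prob:1} and
\ref{prob:2} with $w\equiv1$ can be solved in polynomial time for arbitrary
$c$, with $k$ part of the input.
\end{thm}

\begin{proof}
The $B_j$ are tight by Claim \ref{cl:tight}, so they are common bases of $N_1$
and $N_2$. Clearly $\beta(T_0)\ge1$. Let $T$ be a candidate obtained from
$(J_1,J_2)$ in Step \ref{st:cut}. As $J_1$ and $J_2$ are disjoint subsets of a
set of size $n-2$, formula \eqref{eq:beta} gives
$\beta(T)\ge n-1-|J_1|-|J_2|\ge1$, and therefore
\begin{equation}\label{eq:cand}
\slack(T)\le\Phi(J_1,J_2)-k(n-1).
\end{equation}
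Thus all candidates are feasible for Problem \ref{prob:slack}.

Let $T^*$ be an optimal solution as in Claim \ref{cl:two}. If $\beta(T^*)=1$,
then $|T_0|\le|T^*|$, so $\slack(T_0)\le|T_0|-k\le\slack(T^*)$. Otherwise
\[
\sum_{j=1}^k\bigl(|B_j\cap T^*|-\beta(T^*)\bigr)\le\slack(T^*)<k.
\]
The terms on the left are nonnegative integers, so $|B_j\cap T^*|=\beta(T^*)$
for some $j$. Let $U_1,U_2$ be a partition of $A-T^*$ attaining the maximum in
\eqref{eq:beta}, and put $J_i^*=B_j\cap U_i$. Then
\[
|J_1^*|+|J_2^*|=n-1-\beta(T^*)=\rk_1(U_1)+\rk_2(U_2).
\]
Since $J_i^*$ is independent in $N_i$, it follows that $J_i^*$ spans $U_i$ for
$i=1,2$. Pick $e\in B_j\cap T^*$. The pair $(J_1^*,J_2^*)$ is feasible in the
call of Step \ref{st:cut} for $j$ and $e$, and
\[
\Phi(J_1^*,J_2^*)\le|T^*|+k(n-1-\beta(T^*))=\slack(T^*)+k(n-1).
\]
By \eqref{eq:cand}, that call produces an optimal candidate. The second
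statement follows from Theorem \ref{thm:reduction} and the analysis below.
\end{proof}

\subsection{Analysis}

Give each arc a cost equal to the number of members of $\cL$ that it enters.
The tight arborescences and the tight \krarb s are then exactly those of
minimum cost. Hence Step \ref{st:one} is an instance of Problem \ref{prob:2}
with $k=1$, which is solved in \cite{BPoptimal} in the time of $O(n^3)$
minimum cut computations. One may instead use the case $k=1$ of Theorem
\ref{thm:weight} below, whose proof does not rely on \cite{BPoptimal} or on
the present section. Step \ref{st:dec} is polynomial by weighted matroid
intersection and Theorem \ref{thm:edmonds}. Step \ref{st:cut} needs
$k(n-1)\le m$ minimum cut computations by Claim \ref{cl:cut}. Finally, the
slack of each candidate is computed by one matroid intersection.

\section{The weighted case}\label{sec:weight}

Let $\tau$ be the minimum weight of a blocking set. We have $\tau=0$ exactly
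when the arcs of weight zero form a blocking set, which can be tested by
matroid intersection. So we assume $\tau>0$.

\subsection{A fractional packing}

\begin{thm}\label{thm:pack}
There is an $x\in P$ with $x(a)\le2k\,w(a)/\tau$ for every arc $a$.
\end{thm}

\begin{proof}
Put $u(a)=\min\{1,\,2k\,w(a)/\tau\}$ and $K=\{a:u(a)=1\}$. If the theorem
fails, then by Claim \ref{cl:feas} there is an inclusionwise minimal $T$ with
$u(T)<k\beta(T)$. As $|T\cap K|\le u(T)$, we can apply Theorem \ref{thm:peel}
with $\ell=k$. Let $T'=T_1\cup\dots\cup T_h$.

The lower bound in (c), together with (b), gives
$|T'\cap K|<k(\sum_ib_i-1)\le k\beta(T')$. By Claim \ref{cl:feas}, $T'-K$ is a
blocking set. Thus $w(T'-K)\ge\tau$, which means $u(T'-K)\ge2k$. The upper
bound in (c) now gives
\[
\sum_{i=1}^hu(T_i)\ge|T'\cap K|+2k\ge\sum_{i=1}^hkb_i.
\]
Hence $u(T_i)\ge kb_i>0$ for some $i$. Then $T_i\ne\emptyset$, and by (a)
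\[
u(T-T_i)<k\beta(T)-kb_i\le k\beta(T-T_i),
\]
contrary to the minimality of $T$.
\end{proof}

The factor $2k$ cannot be lowered. Take a directed cycle of length $p$ whose
arcs have multiplicity $N\ge k$, and a root $r$ with $3N$ arcs to each node.
Let $w\equiv1$ and $\cL^*=\{V,V-r\}$. A blocking set must leave fewer than $k$
arcs in a bundle from $r$ or in two bundles of the cycle, so
$\tau\ge2(N-k+1)$. Every $x\in P$ is at least $k(p-1)/(pN)$ on some arc of the
cycle, and the product of these two bounds tends to $2k$ as $p$ and $N$ grow.

\begin{cl}\label{cl:list}
One can compute in polynomial time a list of at most $m+1$ tight \krarb s such
that every minimum weight blocking set $H$ satisfies $|F\cap H|\le2k$ for some
$F$ in the list.
\end{cl}

\begin{proof}
Linear functions can be optimized over $P$ by weighted matroid intersection.
By the results of Gr\"otschel, Lov\'asz and Schrijver \cite[Chapter 6]{GLS},
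we can therefore solve the linear program
$\min\{\mu:\ x\in P,\ x\le\mu w\}$ in polynomial time, and write the optimal
$x$ as a convex combination of at most $m+1$ vertices of $P$. These vertices
form the list. By Theorem \ref{thm:pack}, $x(H)\le\mu\tau\le2k$, and $x(H)$ is
a weighted average of the numbers $|F\cap H|$.
\end{proof}

\subsection{The algorithm and its running time}

In this subsection $\spn_i$ refers to $M_i$, and $\triangle$ denotes symmetric
difference.

\begin{algo}{\textsc{Weighted-Blocking}}
\item[] INPUT: An instance of Problem \ref{prob:3} with $\tau>0$.
\item[] OUTPUT: A blocking set of minimum weight.
\item Compute the list of Claim \ref{cl:list}.
\item\label{st:enum} For every $F$ in the list, enumerate the pairs
$(I_1,I_2)$ such that $|I_1\cup I_2|<|F|$ and, for $i=1,2$, the set $I_i$ is
independent in $M_i$ and $|I_i\triangle F|\le6k$.
\item For each pair solve Problem \ref{prob:span} for $M_1,M_2$ with the
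weights $w$ and $\lambda=0$. If the solution is $(J_1,J_2)$, make
$A-\spn_1(J_1)-\spn_2(J_2)$ a candidate.
\item Output a candidate of minimum weight.
\end{algo}

\begin{thm}\label{thm:weight}
Algorithm \textsc{Weighted-Blocking} is correct. For arbitrary $c$ and $w$,
Problems \ref{prob:1} and \ref{prob:2} can be solved in time $m^{O(k)}$ times
a polynomial of the input size.
\end{thm}

\begin{proof}
A common independent set of $M_1$ and $M_2$ that avoids a candidate lies in
$\spn_1(J_1)\cup\spn_2(J_2)$. Its size is thus at most
$|J_1|+|J_2|\le|I_1\cup I_2|<k(n-1)$. So every candidate is a blocking set.

Let $H$ be a blocking set of weight $\tau$, and let $F$ be a member of the
list with $j=|F\cap H|\le2k$. By the matroid intersection theorem, $A-H$ has a
partition $U_1,U_2$ such that the rank of $U_1$ in $M_1$ and the rank of $U_2$
in $M_2$ sum to at most $|F|-1$. Extend $F\cap U_i$ to a maximal
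$M_i$-independent subset $J_i$ of $U_i$, and put $R_i=J_i-F$. Then
\[
|R_1|+|R_2|\le(|F|-1)-|F-H|=j-1.
\]
Since $F$ is a base of $M_i$, we can extend $J_i$ to a base
$F_i\subseteq J_i\cup F$ of $M_i$. We have $F_i-F=R_i$, and so
$|F_i\triangle F|=2|R_i|$. Let $I_i=F_i-H$. This set contains $J_i$, and
\[
|I_i\triangle F|\le2(j-1)+j\le6k,\qquad
|I_1\cup I_2|\le|F-H|+|R_1|+|R_2|<|F|.
\]
Hence $(I_1,I_2)$ is enumerated in Step \ref{st:enum}. The sets $J_1$ and
$J_2$ are disjoint and span $U_1$ and $U_2$, respectively, so
$\Phi(J_1,J_2)\le w(H)$. The candidate found for this pair is therefore
optimal.

At most $(m+1)^{12k}$ pairs are examined for each member of the list.
Independence in $M_i$ is tested by the matroid partition algorithm, so each
pair takes polynomial time by Claim \ref{cl:cut}. Theorem \ref{thm:reduction}
carries the bound over to Problems \ref{prob:1} and \ref{prob:2}.
\end{proof}

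\subsection{Lower bounds}\label{sec:hard}

For uniform $c$, Theorem \ref{thm:edmonds} turns Problem \ref{prob:2} into the
search for a rooted cut that is lightest when its $k-1$ heaviest arcs are not
paid for. The $s$-$t$ version of this is a flow interdiction problem, for
which a reduction from \textsc{Clique} goes back to Wood \cite{Wood}. Drange,
Fomin, Golovach and Sagunov \cite{DFGS} show, for undirected graphs, that it
is NP-hard with weights 1 and 2 and W[1]-hard with polynomially bounded
weights. We adapt these ideas to get the statements needed here.

\begin{thm}\label{thm:hard}
The following hold for Problems \ref{prob:1} and \ref{prob:2}, even if
$c\equiv0$.
\begin{enumerate}[(i)]
\item With all weights in $\{1,2\}$, the problems are NP-hard, and W[1]-hard
with parameter $k$.
\item Assuming ETH, they cannot be solved in time $f(k)\,m^{o(k)}$ for any
computable $f$, even if the weights are polynomially bounded integers.
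\end{enumerate}
\end{thm}

\begin{proof}
Deciding whether a simple graph $G=(U,E)$ has a clique of size $q$ is NP-hard
and W[1]-hard in $q$ \cite{DF}, and under ETH it cannot be done in time
$f(q)|U|^{o(q)}$ \cite{CHKX}. We may assume that $q\ge4$ and that
$p=\binom q2\le|E|$. Since $\binom j2-j<p-q$ for $0\le j<q$, such a clique
exists if and only if there are a set $S\subseteq U$ and a set $E'$ of edges
induced by $S$ with
\begin{equation}\label{eq:clique}
|S|\le q\qquad\text{and}\qquad|E'|-|S|\ge p-q.
\end{equation}

Both constructions have node set $\{r,t\}\cup U\cup E$, positive integer
weights, and a budget $\theta$. No arc enters $r$, so Problems \ref{prob:1}
and \ref{prob:2} coincide. Both contain a bundle of $\theta+k$ parallel arcs
of weight 1 from $t$ to each node of $U\cup E$, and from each $v\in U$ to each
edge incident with $v$. Let $w(H)\le\theta$. By Theorem \ref{thm:edmonds}, $H$
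is blocking if and only if some non-empty set $X$ avoiding $r$ is entered by
at most $k-1$ arcs outside $H$. No bundle can enter such a set, so
$X=\{t\}\cup S\cup E'$, where $S\subseteq U$ and $E'$ is a set of edges
induced by $S$.

For (i), let $k=p+1$ and $\theta=q+2(|E|-p)$. Add an arc $rv$ of weight 1 for
each $v\in U$. For each $e\in E$ add an arc $re$ of weight 2 and two arcs $et$
of weight 1. Then $X$ is entered by $|S|+2|E|-|E'|$ arcs of total weight
$|S|+2|E|$. If $H$ contains all but at most $p$ of them, then
\[
\theta\ge|S|+2|E|-2p\qquad\text{and}\qquad\theta\ge|S|+2|E|-|E'|-p,
\]
which is \eqref{eq:clique}. Conversely, if $S$ is a clique of size $q$ with
edge set $E'$, then the arcs of weight 1 entering $X$ form a blocking set of
weight $\theta$.

For (ii), let $k=q+1$ and $\theta=|E|-p$. Add an arc $rv$ of weight $\theta+1$
for each $v\in U$, and an arc $et$ of weight 1 for each $e\in E$. Then $X$ is
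entered by $|S|$ arcs that cannot be in $H$ and by $|E|-|E'|$ further arcs of
weight 1. All but at most $q$ of the entering arcs can be deleted within the
budget if and only if $|S|\le q$ and $|S|+|E|-|E'|-q\le\theta$. This is again
\eqref{eq:clique}.

Both digraphs have size polynomial in $|U|$. The parameter $k$ depends only on
$q$, and in the second construction it is linear in $q$.
\end{proof}

\end{document}
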